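\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\title{Consistent digital line segments by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christ, P\'alv\"olgyi and Stojakovi\'c
that line segments in the plane can be digitalized consistently with logarithmic
Hausdorff error. Starting from a horizontal and a vertical line, we repeatedly
insert between two consecutive lines their average, rounded to the grid. After
$k$ rounds there are enough lines to draw every segment of at most $2^k$ steps,
and each round adds at most $1/2$ to the rounding error. The proof needs neither
a special order on the integers nor any result from discrepancy theory.
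\end{abstract}

\section{Introduction}

A single line segment is easy to draw on a grid, by rounding. It is harder to
draw all segments so that they fit together, since two rounded segments may
meet, separate and meet again. To state the problem, regard $\Z^2$ as a graph in
which points at distance one are adjacent. We look for sets
$S(p,q)\subseteq\Z^2$, the \emph{digital segments}, that obey the following
axioms of Chun et al.~\cite{CKNT09} for all $p,q\in\Z^2$. We use the version of
the axioms given in~\cite{CPS10}.

\begin{enumerate}
\item[(S1)] \emph{Grid path property:} The points of $S(p,q)$ form a grid path
with ends $p$ and $q$.
\item[(S2)] \emph{Symmetry property:} $S(p,q)=S(q,p)$.
\item[(S3)] \emph{Subsegment property:} If $r\in S(p,q)$, then
$S(p,r)\subseteq S(p,q)$.
\item[(S4)] \emph{Prolongation property:} Some grid point $r\notin S(p,q)$
satisfies $S(p,q)\subseteq S(p,r)$.
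\item[(S5)] \emph{Monotonicity property:} A horizontal or vertical line that
contains $p$ and $q$ contains all of $S(p,q)$.
\end{enumerate}

Such a family is a \emph{consistent digital line segments system (CDS)}. Its
quality is measured by the Hausdorff distance $H$ between $S(p,q)$ and the
Euclidean segment $\overline{pq}$, as the length $|\overline{pq}|$ grows.

\begin{enumerate}
\item[(H)] \emph{Small Hausdorff distance property:}
$H(\overline{pq},S(p,q))=O(\log|\overline{pq}|)$, uniformly in $p$ and $q$.
\end{enumerate}

Chun et al.\ achieved this bound for the segments leaving one fixed point,
showed that its order of growth cannot be improved, and asked for a whole CDS
attaining it. Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS10} found one. We
reprove their theorem in the following explicit form.

\begin{theorem}\label{t:main}
Some CDS has property \textnormal{(H)}. More precisely, it can be chosen so that
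for all $p\ne q$, with $N=|q_x-p_x|+|q_y-p_y|$,
\[
H(\overline{pq},S(p,q))\le\frac{\lceil\log_2N\rceil}{\sqrt2}+\frac12 .
\]
\end{theorem}

The proof in~\cite{CPS10} first derives a CDS from an arbitrary total order on
$\Z$, and then chooses an order related to the van der Corput
sequence~\cite{vdC35}. A segment is prolonged to a normal form and cut in half
recursively. Two geometric lemmas and an alternation property of the order lead
to the bound $\sqrt5\log_2N$. A second route goes through discrepancy: the
journal version~\cite{CPS12} relates the error of the segments to the discrepancy
of the order. Written out in full, this route consists of the construction from
an order, the passage from discrepancy to distance, and a discrepancy estimate
valid on every interval of integers. Much of the theory, including logarithmic
upper and lower bounds (the latter due to H\aa stad), had appeared earlier in
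work of Luby~\cite{Luby88}. Our descriptions of~\cite{CPS12} and~\cite{Luby88}
rely on the accounts in~\cite{CK16,CKST20,CG15}.

Here we construct whole lines first, and we obtain them by averaging. Since
segments are pieces of infinite lines, the axioms follow once we know that two
points lie on a line and determine the piece between them. Since an average of
linear functions is linear, the only error is the one made by rounding, and there
is no counting to do. The system is built in Section~\ref{s:def}, and
Theorem~\ref{t:main} is proved in Section~\ref{s:H}. These two sections use no
outside results.

Several ingredients are borrowed. We follow~\cite{CPS10} in indexing the points
of a path by $x+y$ and in treating negative slopes by reflection. That paper also
studies digital lines, deriving them from the segments. The idea that consistency
holds when any two paths have a monotone difference is Luby's \emph{smoothness}.
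Rounding one binary digit at a time is a familiar device in discrepancy theory,
see Beck and Spencer~\cite{BS84}. Finally, as we check in
Section~\ref{s:order}, the system we arrive at is exactly that of~\cite{CPS10}.
Our contribution is its description by averages and the proof that results.

\section{Digital line segments derived from rounded averages}\label{s:def}

We define lists $F_0,F_1,\ldots$ of functions from $\Z$ to $\Z$. The list $F_0$
consists of $n\mapsto0$ followed by $n\mapsto n$. To obtain $F_{k+1}$ from $F_k$,
insert between every two consecutive functions $f$ and $g$ the function
\[
h(n)=\left\lceil\frac{f(n)+g(n)}2\right\rceil .
\]

\begin{lemma}\label{l:gap}
If $g$ directly follows $f$ in $F_k$, then there is an integer $s$ such that
$g(n)-f(n)=\lceil(n-s)/2^k\rceil$ for all $n$.
\end{lemma}

\begin{proof}
For $k=0$ take $s=0$. Inserting $h$ splits the difference $d=g-f$ into
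$h-f=\lceil d/2\rceil$ and $g-h=\lceil(d-1)/2\rceil$. If
$d(n)=\lceil(n-s)/2^k\rceil$, then the identity
$\lceil\lceil z\rceil/2\rceil=\lceil z/2\rceil$ gives
\begin{equation}\label{e:split}
h(n)-f(n)=\left\lceil\frac{n-s}{2^{k+1}}\right\rceil,\qquad
g(n)-h(n)=\left\lceil\frac{n-s-2^k}{2^{k+1}}\right\rceil ,
\end{equation}
which completes the induction.
\end{proof}

Adding up consecutive differences, we see that $g-f$ is non-decreasing whenever
$f$ comes before $g$ in a list. In particular, comparing $f\in F_k$ with the two
ends of the list, both $f(n)$ and $n-f(n)$ are non-decreasing, so
$f(n+1)-f(n)\in\{0,1\}$. Thus for each $c\in\Z$ the grid points satisfying
\[
y=f(x+y)+c,
\]
one for each value of $x+y$, form a two-way infinite path whose steps go right or
up. We call it a \emph{rising line} of $F_k$, and we call its mirror image in the
$y$-axis a \emph{falling line} of $F_k$. A \emph{digital line} is a rising or
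falling line of any of the lists.

\begin{lemma}\label{l:lines}
Let $p,q\in\Z^2$ and $N=|q_x-p_x|+|q_y-p_y|$.
\begin{itemize}
\item[(i)] If $N\le2^k$, then some digital line of $F_k$ passes through $p$ and
$q$.
\item[(ii)] All digital lines through $p$ and $q$ coincide between $p$ and $q$.
\end{itemize}
\end{lemma}

\begin{proof}
After reflecting and exchanging the points if necessary, we have $p_x\le q_x$ and
$p_y\le q_y$. Put $a=p_x+p_y$ and $b=q_x+q_y$, so that $b-a=N$.

(i) As $f$ runs through $F_k$, the integer $f(b)-f(a)$ starts at $0$ and ends at
$N$. By Lemma~\ref{l:gap}, each change has the form
$\lceil(b-s)/2^k\rceil-\lceil(a-s)/2^k\rceil$, which is $0$ or $1$ because
$0\le b-a\le2^k$. Hence $f(b)-f(a)=q_y-p_y$ for some $f\in F_k$. Take its rising
line with $c=p_y-f(a)$.

(ii) Both coordinates are monotone along a digital line. So if $p$ and $q$ share
a coordinate, every digital line through them runs straight from one to the
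other. Otherwise only rising lines can contain both points. Take two such lines,
given by $f,c$ and by $g,c'$. The lists are nested, so $f$ and $g$ lie in a
common list, and $(g+c')-(f+c)$ is monotone. It vanishes at $a$ and at $b$, and
therefore everywhere in between.
\end{proof}

We can now define $S(p,q)$ as the part between $p$ and $q$, ends included, of any
digital line through these two points.

\begin{theorem}\label{t:cds}
The segments $S(p,q)$ form a CDS.
\end{theorem}

\begin{proof}
Axioms (S1) and (S2) are built into the definition. Fix a digital line $\ell$
through $p$ and $q$. For every $r\in\ell$, the segment $S(p,r)$ is the part of
$\ell$ between $p$ and $r$. This gives (S3), and it gives (S4) when $r$ is a
point of $\ell$ beyond $q$. Axiom (S5) holds because both coordinates are
monotone along $\ell$.
\end{proof}

\noindent\textbf{Example.}
The list $F_2$ is $0,\lceil n/4\rceil,\lceil n/2\rceil,\lceil3n/4\rceil,n$. The
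function inserted between its second and third entries takes the values
$3,3,3,3,4,4,5,5$ at $n=5,\ldots,12$. These are the $y$-coordinates of the points
of the digital segment from $(2,3)$ to $(7,5)$.

\section{Hausdorff distance to Euclidean segments}\label{s:H}

\begin{lemma}\label{l:error}
For every $f\in F_k$ there is a real number $t$ such that
$0\le f(n)-tn\le k/2$ for all $n$.
\end{lemma}

\begin{proof}
The functions in $F_0$ are linear. If two functions satisfy the inequalities
with $t$ and $t'$, then their average satisfies them with $(t+t')/2$. Rounding
the average up adds $0$ or $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use the CDS of Theorem~\ref{t:cds}. Let $k=\lceil\log_2N\rceil$. By
Lemma~\ref{l:lines}, $S(p,q)$ lies on a digital line of $F_k$, and by reflection
we may suppose that this is a rising line $y=f(x+y)+c$. With $t$ as in
Lemma~\ref{l:error}, all of $S(p,q)$ lies in the strip
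\[
0\le y-c-t(x+y)\le k/2 .
\]
The strip is convex, so it contains $\overline{pq}$ as well.

For each integer $n$ between $p_x+p_y$ and $q_x+q_y$, inclusive, let
$u_n\in S(p,q)$ and $v_n\in\overline{pq}$ be the points with $x+y=n$. As both lie
in the strip, $u_n-v_n=(-\delta,\delta)$ with $|\delta|\le k/2$, and so
$|u_n-v_n|\le k/\sqrt2$. The points $u_n$ make up all of $S(p,q)$. The points
$v_n$ cut $\overline{pq}$ into $N$ equal pieces of length at most $1$, so every
point of $\overline{pq}$ is within $1/2$ of one of them. Therefore
$H(\overline{pq},S(p,q))\le k/\sqrt2+1/2$. Since $N\le\sqrt2\,|\overline{pq}|$,
property (H) follows.
\end{proof}

\section{The connection to total orders}\label{s:order}

The proof is complete, and this section only identifies the system it produced.
In the order of~\cite{CPS10}, two integers $m\ne m'$ are compared by finding the
least $i\ge0$ for which $m-i$ and $m'-i$ have different $2$-adic valuations; the
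larger valuation marks the greater integer. For $p_x\le q_x$ and $p_y\le q_y$,
their segment from $p$ to $q$ steps up from $(x,y)$ when $x+y$ is one of the
$q_y-p_y$ greatest integers of $[p_x+p_y,\,q_x+q_y-1]$ in this order, and steps
right otherwise.

\begin{obs}
The CDS of Section~\ref{s:def} is the CDS derived from this order.
\end{obs}

\begin{proof}
Let $U(f)=\{n:f(n+1)>f(n)\}$ be the set of values of $x+y$ at which the rising
lines of $f$ step up. It is empty for the first function of $F_k$. By
Lemma~\ref{l:gap}, passing to the next function adds one residue class $s$ modulo
$2^k$. By~\eqref{e:split} we always have $0\le s<2^k$, and in $F_{k+1}$ this
class is added in two parts: first $s$, then $s+2^k$, modulo $2^{k+1}$. If $m$
is in the first part and $m'$ in the second, the valuations of $m-i$ and $m'-i$
agree for $0\le i<s$, and that of $m-s$ exceeds that of $m'-s$. So $m$ is greater
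than $m'$ in the order.

By induction on $k$, the classes are added from the greatest to the smallest.
Hence every element of $U(f)$ is greater than every integer outside $U(f)$, and
the two systems have the same segments of non-negative slope. Both obtain the
remaining segments by reflection in the $y$-axis.
\end{proof}

Thus Theorem~\ref{t:main} holds for the original system of~\cite{CPS10}, with
leading constant $1/\sqrt2$ in place of $\sqrt5$. Seen this way,
Lemma~\ref{l:error} is a form of the classical logarithmic bound on the
discrepancy of the van der Corput sequence, which the definition by averages
makes immediate.

\end{document}
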